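\documentclass{iopart}
\usepackage{iopams}

\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\rcp}{\rho_{\mathrm{cp}}}

\begin{document}

\title[Component separation with s- and p-wave interactions]
{Component separation in degenerate Fermi gases with s- and p-wave interactions: exact many-body results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separation of the components of a degenerate Fermi gas is studied for the many-body Hamiltonian, without mean-field or perturbative approximations. Unlike atoms repel as hard spheres with s-wave scattering length $a_0$. Like atoms interact through an arbitrary stable potential of range $R$. For $R<2a_0/3$ it is proved that, above an explicit chemical potential, every ground state contains a single component and every interface costs energy. The bound is uniform in the volume, the number of components and the strength of the like interaction. If like atoms are hard spheres with p-wave scattering length $a_1$, the critical ratio for stabilization against separation is shown to be $a_1/a_0=1$, larger than mean-field theory predicts. Below this ratio the overlap of the components vanishes in the limit of high density, and above it the overlap persists. In a harmonic trap, for repulsive interactions with $R<2a_0/3$ and large $N_1^{1/6}a_0/\ell$, the ground state is shown to have a separated core and a mixed rim.
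\end{abstract}

\section{Introduction}

Experiments with ultracold atoms have made it possible to ask directly whether repulsion drives the components of a Fermi gas apart \cite{Jo,Sanner,Valtolina}. They have also reached densities at which p-wave collisions of identical fermions matter \cite{Top}. The two subjects are linked. Separation raises the density of each component, so the p-wave energy is part of its price.

Roth and Feldmeier \cite{RF} analysed this competition in the mean-field and Thomas-Fermi approximations. They found that two overlapping components with Fermi momentum $\kappa$ become unstable when $a_0\kappa-(a_1\kappa)^3>\pi/2$, where $a_0$ and $a_1$ are the s- and p-wave scattering lengths. This implies \emph{absolute stabilization}: for $a_1/a_0\ge0.392$ the gas should not separate at any density. The expansion has since been carried to second \cite{Duine} and third order \cite{Chankowski,Pera}, where a large $a_1$ again removes the transition \cite{Pera}. Hard-sphere models have been treated by fixed-node Monte Carlo and hypernetted-chain methods, without \cite{Pilati} and with \cite{Arias,Bertaina} an interaction between like atoms. None of these methods has a controlled error at the densities where separation is expected. The rigorous energy expansions \cite{LSS,GHNS,LS} concern the dilute limit.

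Proofs of demixing exist for other systems. Ruelle \cite{Ruelle71} treated the classical Widom-Rowlinson mixture \cite{WR}, allowing a smaller hard core between like particles, and Lebowitz and Lieb \cite{LL} treated finite repulsion. There are quantum versions with Boltzmann statistics \cite{CP} and a segregation theorem for the Falicov-Kimball lattice model \cite{FLU}. To our knowledge there is no proof for a three-dimensional continuum Fermi gas with competing interactions of like and unlike atoms. One obstacle is that the energy of the separated phase is then itself unknown.

In this paper we compare mixed and separated states without computing the energy of either. Section \ref{sec:model} defines the model. In section \ref{sec:sep} we derive the main result, inequality (\ref{eq:main}), which gives complete separation at finite density for any stable like interaction of range less than $2a_0/3$. In section \ref{sec:abs} we show that for hard spheres the critical ratio for absolute stabilization is $a_1/a_0=1$. Section \ref{sec:trap} treats the trapped gas. Section \ref{sec:sum} collects the results in a phase diagram and states what remains open.

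\section{Many-body description of a multicomponent Fermi gas}
\label{sec:model}

\subsection{Hamiltonian and pressure}

We set $\hbar=2m=1$ and consider $\Xi\ge2$ components of equal mass with
\eq{
H=-\sum_j\nabla_j^2+\sum_{\mathrm{like\ pairs}}v(|x_i-x_j|)
+\sum_{\mathrm{unlike\ pairs}}w(|x_i-x_j|).
}
Except in section \ref{sec:soft}, $w(r)$ is infinite for $r<a_0$ and zero otherwise. The potential $v$ vanishes for $r>R$. It may be attractive and may have a hard core. We require only that it is stable, i.e.\ that the potential energy of $N$ like atoms is at least $-BN$ for some $B$. If $v$ is a hard-sphere potential, its p-wave scattering length is $a_1=R$.

Energies are understood as quadratic forms. States have definite particle numbers $N_\xi$, with $N=\sum_\xi N_\xi$, and are antisymmetric within each component. Up to section \ref{sec:trap} the gas fills a periodic cube of side $L\ge10\max(a_0,R)$. A \emph{ground state} at chemical potential $\mu$ minimizes $\av{H-\mu N}$ over all states and all particle numbers. The minimum over single-component states is called $F_1(\mu,L)$.

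For $v\ge0$ we also use the standard thermodynamic limit \cite{Robinson}. The lowest value of $H-\mu N$ per volume tends to $-p(\mu)$ for the mixture and to $-P(\mu)$ for one component, with periodic or Dirichlet boundary conditions. The pressures $p\ge P$ are convex, and the convergence is uniform for bounded $\mu$. For $R\le a_0$, filling space with Dirichlet cubes of side $s$, separated by corridors of width $a_0$, shows that in such a cube
\eq{\label{eq:cube}
H-\mu N\ge-p(\mu)\,(s+a_0)^3 .
}
For single-component states the same holds with $P$ in place of $p$.

\subsection{Interface and overlap}

For a configuration $X=(x_1,\dots,x_N)$, let $d_\xi(z)$ be the distance from the point $z$ to the nearest atom of component $\xi$. Let $r_1(z)\le r_2(z)$ be the two smallest of the numbers $d_\xi(z)$. We define
\eq{\label{eq:g}
\Delta=r_2-r_1,\qquad g=\ee^{-\Delta/a_0},\qquad
\AC(X)=a_0^{-3}\int\dd^3z\;g(z).
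}
If fewer than two components are present we put $r_2=\infty$ and $g=0$. Otherwise $\AC>0$. The weight $g$ equals one on the surface halfway between different components, so $\AC$ measures the amount of interface. As functions of $z$, and also of $X$, both $r_1$ and $r_2$ have Lipschitz constant at most 1. Hence $\Delta$ has Lipschitz constant at most 2.

The \emph{overlap volume} $\Omega_r(D)$ is the volume of those points of a region $D$ that have atoms of two different components within distance $r$. At such points $r_2\le r$, so
\eq{\label{eq:overlap}
\Omega_r(D)\le\ee^{r/a_0}a_0^3\,\AC .
}

\subsection{Localization}

Let $Q$ be the quadratic form of $H-\mu N$ with $w$ omitted,
\eq{
Q(\Psi)=\int\dd X\;\Big[|\nabla\Psi|^2+\Big(\sum_{\mathrm{like\ pairs}}v-\mu N\Big)|\Psi|^2\Big].
}
For real Lipschitz functions $f_\alpha(X)$ with $\sum_\alpha f_\alpha^2=1$, the IMS formula \cite{CFKS} reads
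\eq{\label{eq:ims}
\sum_\alpha Q(f_\alpha\Psi)=Q(\Psi)+\int\dd X\;\sum_\alpha|\nabla f_\alpha|^2\,|\Psi|^2 .
}
We call $\alpha$ the outcome and $\sum_\alpha|\nabla f_\alpha|^2$ the cost of the partition. If several partitions are multiplied their costs add, because $\sum_\alpha f_\alpha\nabla f_\alpha=0$.

\section{Component separation}
\label{sec:sep}

A mixture saves kinetic energy because unlike atoms need not be antisymmetrized. It wastes volume because they must keep the distance $a_0$. We turn an arbitrary mixed state into single-component states and fill the wasted volume with additional atoms. Relabelling followed by filling is the scheme of Ruelle's classical proof \cite{Ruelle71}, and the use of a rigid shift to make room goes back to Dobrushin \cite{Dobrushin}. For a fermionic wave function one needs in addition a construction whose kinetic cost is proportional to the interface and not to the volume.

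We assume
\eq{
R=\Big(\frac23-\eps\Big)a_0,\qquad 0<\eps\le\frac23 .
}
In the derivation we set $a_0=1$ and $\eta=\eps/3\le2/9$. Let $\Psi$ be a normalized state with at least two components that obeys the hard-core condition for unlike atoms.

\subsection{Holes opened by a rigid displacement}

Choose a subset $T$ of the components and a unit vector $n$, independently and uniformly at random. Displace all atoms of the components in $T$ by $n/3$. A prime denotes quantities after the displacement. Distances between like atoms do not change, so $Q(\Psi')=Q(\Psi)$. Unlike atoms remain at least $2/3>R$ apart, and $|\Delta'-\Delta|\le2/3$.

Fix an allowed configuration $X$, and let $h(y)$ be the probability that $r_1'(y)\ge2/3-\eta$. At such a point there is room for another atom. We first show that
\eq{\label{eq:local}
\int_{|y-z_0|\le5/3}\dd^3y\;h(y)\ge\frac{\pi\eta^2}{24}
\qquad\mathrm{if}\quad r_1(z_0)\ge\frac43\quad\mathrm{or}\quad\Delta(z_0)=0 .
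}
If $r_1(z_0)\ge4/3$, then $h=1$ within distance $1/3$ of $z_0$. This ball has volume $4\pi/81$, which suffices.

In the remaining case there are two unlike atoms within distance $4/3$ of $z_0$. With probability $1/2$ exactly one of them is displaced. Fix such a $T$. Call the original position of the displaced atom $x$, that of the other atom $\tilde x$, and the set of all undisplaced atoms $Y$. Consider the parallel segments from $\tilde x+t$ to $x+t$, with $t\perp(x-\tilde x)$ and $|t|\le1/3$. They lie within distance $5/3$ of $z_0$. Along each of them the distance from $Y$ starts at a value $\le1/3$, ends at a value $\ge2/3$, and has slope at most one. The points $y$ of this cylinder with
\eq{
d=\mathrm{dist}(y,Y)\in[2/3-\eta,\,2/3]
}
therefore fill a volume of at least $\pi\eta/9$.

For such a point write $y=y_0+d\,n_0$, with $y_0\in Y$ and $|n_0|=1$. With probability $3\eta/4$ the direction $n$ satisfies $1-n\cdot n_0\le3\eta/2$. In that case
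\eq{\fl
|y-n/3-y_0|^2=\Big(d-\frac13\Big)^2+\frac{2d}{3}(1-n\cdot n_0)
\le\frac19+\frac{2\eta}{3}\le\Big(\frac13+\eta\Big)^2 .
}
Every atom $x_j$ that is to be displaced has $|x_j-y_0|\ge1$, and hence $|x_j+n/3-y|\ge2/3-\eta$. Thus $r_1'(y)\ge2/3-\eta$. The product of $1/2$, $\pi\eta/9$ and $3\eta/4$ gives (\ref{eq:local}).

Next we assign to every point $z$ a point $z_0$ to which (\ref{eq:local}) applies. If $r_1(z)\ge4/3$, take $z_0=z$. Otherwise move from $z$ straight to the atom that defines $r_2(z)$. The nearest component changes on the way, so we meet a point $z_0$ with $\Delta(z_0)=0$ and $|z-z_0|\le r_2(z)\le\Delta(z)+4/3$. In both cases $g(z)\le\ee^{4/3-|z-z_0|}g(z_0)$. For $|y-z_0|\le5/3$ we also have $g(z_0)\le\ee^{10/3}g(y)$, and therefore
\eq{
g(z)\le\ee^{19/3}\,\ee^{-|z-y|}\,g(y).
}
Multiply by $h(y)$, integrate over this ball and use (\ref{eq:local}). Then extend the $y$-integral on the right to the whole box and integrate over $z$, using $\int\dd^3z\,\ee^{-|z|}\le8\pi$. Since $192\,\ee^{19/3}<1.1\times10^5$, we obtain
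\eq{\label{eq:geom}
\int\dd^3y\;g(y)\,h(y)\ge\frac{\eta^2}{1.1\times10^5}\;\AC(X).
}

\subsection{Single-component trial states}

The positions of the domains and of the holes depend on $X$. We now pin them down by localization. Let $b=L/\lfloor L\rfloor\in[1,1.1]$. We use a coarse cubic lattice of spacing $b$ and a fine one of spacing $b/6$, with a common, uniformly distributed origin.

\emph{Labels.} At each fine site $z$ put
\eq{
\vartheta_z=\frac{\pi}{2}\max\{1-3\Delta'(z),\,0\}.
}
We use a partition with outcomes $0,1,\dots,\Xi$. The function for outcome 0 is $\sin\vartheta_z$. The function for outcome $\xi$ is $\cos\vartheta_z$ if $\xi$ is the component nearest to $z$ after the displacement, and zero otherwise. These functions are Lipschitz, because $\cos\vartheta_z$ vanishes where the nearest component changes. The cost is $|\nabla\vartheta_z|^2\le9\pi^2$. It vanishes unless $\Delta'(z)\le1/3$, and then $\Delta(z)\le1$. Hence the cost is at most $9\pi^2\ee\,g(z)$.

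Every displaced or undisplaced atom lies within $\sqrt3\,b/12<1/6$ of the centre $z$ of its fine cell. All atoms unlike it are then at least $1/2$ away from $z$, so $\vartheta_z=0$. Thus, for a given set of outcomes, \emph{atoms of component $\xi$ occur only in cells with outcome $\xi$}.

\emph{Holes.} Let $\chi(r)$ be zero for $r\le2/3-2\eta$, one for $r\ge2/3-\eta$, and linear in between. At each coarse site $y$ put
\eq{
\varphi_y=\chi(r_1'(y))\,\sqrt{g(y)}\in[0,1].
}
We use the partition $\sin\varphi_y$ (outcome `hole') and $\cos\varphi_y$ (outcome `no hole'). Its cost is $|\nabla\varphi_y|^2\le(1+1/\eta)^2g(y)$. For the outcome `hole', all atoms are farther than $2/3-2\eta=R+\eta$ from $y$. The factor $\sqrt g$ suppresses the partition inside a pure domain, and this is what keeps the cost proportional to $\AC$.

Let $f_\alpha$ be the product of all these partitions and $\Psi_\alpha=f_\alpha\Psi'$. Each $f_\alpha$ is symmetric in like atoms, so $\Psi_\alpha$ is antisymmetric within each component. Averaging over the origin turns the sums over coarse and fine sites into $b^{-3}\int$ and $216\,b^{-3}\int$. The averaged total cost is therefore at most
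\eq{\label{eq:cost}
b^{-3}\big[216\cdot9\pi^2\ee+(1+1/\eta)^2\big]\AC\le2700\,b^{-3}\eta^{-2}\AC .
}

\emph{Filling and relabelling.} Suppose that $\alpha$ has $k_\alpha$ holes. Around each of them place a new atom in the Dirichlet ground state of a ball of radius $\eta$, with kinetic energy $\pi^2/\eta^2$. The new atoms are farther than $R$ from the old ones, and at least $1-2\eta>R$ from each other.

Now regard all $N+k_\alpha$ atoms as one component and antisymmetrize. The old components and the new atoms are confined to fixed, mutually disjoint regions. Permutations that assign the atoms differently to these regions therefore produce terms that live on disjoint sets. There are no cross terms in the norm or in the energy, since the gradient of an $H^1$ function vanishes almost everywhere on its zero set. No potential energy is added either, because formerly unlike atoms are more than $R$ apart. The variational principle for one component gives
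\eq{\label{eq:var}
F_1(\mu,L)\,\|\Psi_\alpha\|^2\le Q(\Psi_\alpha)-(\mu-\pi^2/\eta^2)\,k_\alpha\|\Psi_\alpha\|^2 .
}

\subsection{Separation condition}

The mean number of holes is $\sum_\alpha k_\alpha\|\Psi_\alpha\|^2=\av{\sum_y\sin^2\varphi_y}$. We have $\sin^2\varphi\ge\frac23\varphi^2$ on $[0,1]$. After averaging over the origin, $T$ and $n$, inequality (\ref{eq:geom}) shows that this number is at least
\eq{
\frac23\,b^{-3}\Big\langle\int\dd^3y\;g\,h\Big\rangle\ge6\times10^{-6}\,b^{-3}\eta^2\av{\AC}.
}
Summing (\ref{eq:var}) over $\alpha$ and using (\ref{eq:ims}) and (\ref{eq:cost}), we find for $\mu\ge\pi^2/\eta^2$
\eq{
Q(\Psi)-F_1(\mu,L)\ge b^{-3}\big[6\times10^{-6}\eta^2\mu-2701\,\eta^{-2}\big]\av{\AC}.
}
For $\mu\ge10^{11}\eps^{-4}$ the bracket exceeds $4\times10^{-7}\eps^2\mu$, and $b^{-3}>3/4$. Restoring $a_0$, we have proved the main result.

\medskip\noindent
\textbf{Result 1.} \emph{Let $v$ be any stable potential of range $R=(2/3-\eps)a_0$, and let}
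\eq{\label{eq:mustar}
\mu\ge\mu_*=10^{11}\,\eps^{-4}a_0^{-2}.
}
\emph{Then every state, with any particle numbers and any number of components, satisfies}
\eq{\label{eq:main}
\av{H-\mu N}\ge F_1(\mu,L)+10^{-7}\eps^2\mu\,\av{\AC}.
}
\emph{In particular, every ground state contains only one component.}
\medskip

The separation is complete: in a box of any size $L\ge10a_0$ the ground state holds no minority atom at all. We comment on the two signs of the p-wave interaction.
\begin{description}
\item[Repulsive $v$:] Inequality (\ref{eq:main}) gives $p(\mu)=P(\mu)$ for $\mu\ge\mu_*$. For unequal chemical potentials, $H-\sum_\xi\mu_\xi N_\xi\ge H-N\max_\xi\mu_\xi$. The pressure is thus exactly $P(\max_\xi\mu_\xi)$ once this maximum reaches $\mu_*$. At fixed partial densities the energy density is
\eq{\label{eq:eos}
\EC(\rho_1,\dots,\rho_\Xi)=\EC_1(\rho),\qquad\rho=\sum_\xi\rho_\xi ,
}
whenever the single-component gas, with energy density $\EC_1$, has a chemical potential $\mu\ge\mu_*$ at density $\rho$. The lower bound is $\mu\rho-P(\mu)$, and it is attained by placing the components in separate slabs. By convexity $\mu\ge\EC_1/\rho\ge\frac35(6\pi^2\rho)^{2/3}$, so it suffices that $\rho a_0^3$ exceeds a constant times $\eps^{-6}$. The separated phase then depends on the like interaction alone.
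\item[Attractive $v$:] Neither the depth of $v$ nor the stability constant $B$ enters (\ref{eq:mustar}). A hard core with an attractive well can have any negative $a_1$, so there is no restriction on $|a_1|/a_0$. The pure phase may be a gas, a liquid or a solid.
\end{description}

\subsection{Finite repulsion between unlike atoms}
\label{sec:soft}

The infinite core of $w$ is not essential. Set $a_0=1$ again, and assume $v\ge0$, $w\ge0$, $\mu\ge6\mu_*$, and $w(r)\ge3\mu$ for $r<1$. Let $M$ be the number of unlike pairs closer than 1. Then $\av{H-\mu N}\ge Q(\Psi)+3\mu\av M$.

Let $D_j$ be the distance from atom $j$ to the nearest unlike atom. Let the angle $\theta_j$ be $\pi/2$ for $D_j\le1-\eps/2$, zero for $D_j\ge1$, and linear in between. For each atom we use the partition $\sin\theta_j$ (`discard') and $\cos\theta_j$ (`keep'). Only the at most $2M$ atoms with $D_j<1$ can be discarded or contribute to the cost, and each costs at most $4\pi^2/\eps^2$.

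For each outcome we fix the positions of the discarded atoms and drop their non-negative kinetic and potential energies, which leaves $-\mu$ for each. The kept atoms obey a hard-core condition with radius $1-\eps/2$. For this radius the threshold (\ref{eq:mustar}) is at most $(3/2)^4\mu_*<6\mu_*$, so Result 1 bounds their energy from below by $F_1$. Hence
\eq{
\av{H-\mu N}\ge F_1(\mu,L)+(\mu-8\pi^2/\eps^2)\av M .
}
A ground state must have $\av M=0$. It then obeys the hard-core condition with radius 1, and (\ref{eq:main}) applies to it. \emph{Under these assumptions, too, every ground state contains only one component.}

\section{Absolute stabilization}
\label{sec:abs}

We now let $v$ be a hard-sphere potential with $a_1>0$ and ask which ratios $a_1/a_0$ prevent separation at all densities.

The mean-field value 0.392 assumes the same p-wave scattering length for all pairs and no s-wave effective volume $b_0$. For a fair comparison, let $c$ denote the value of $a_1^3+b_0$ for \emph{unlike} pairs in the functional of \cite{RF}. The stability criterion used there becomes
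\eq{
a_0\kappa-\frac13(4a_1^3-c)\kappa^3\le\frac{\pi}{2}.
}
It holds for all $\kappa$ if $4a_1^3-c\ge16a_0^3/(9\pi^2)$. The choice $c=a_1^3$ reproduces 0.392. Our potential $w$ has $c=4a_0^3/3$, which gives $a_1/a_0\ge0.723$. We show that this value is also too small.

Let $q_r=\av{\Omega_r}/L^3$ be the overlap fraction of the box in any ground state. The limit $L\to\infty$ is always taken before $\mu\to\infty$. We need one observation. Take a periodic configuration of density $\rho'$ that respects all hard cores. Dilate it by $1+\delta$ and confine each atom to a small ball around its site. The kinetic energy per atom is a constant $C_\delta$. Since $H\ge0$, comparison with this state shows that ground states have a limiting density of at least $\rho'(1+\delta)^{-3}(1-C_\delta/\mu)$. Thus
\eq{\label{eq:dense}
\liminf_{\mu\to\infty}\;\liminf_{L\to\infty}\;N/L^3\ge\rho' .
}

We also use the theorem of Hales on the Kepler problem, including its equality case (section 1 of \cite{Hales}; the sum rule below is derived in the proof of proposition 3.14 of \cite{FH}). For spheres of diameter $a_1$ it states:
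\begin{enumerate}
\item No packing has a number density above $\rcp=\sqrt2/a_1^3$.
\item Suppose that a packing is saturated, i.e.\ that no sphere can be added. Then each centre $x$ has a deficit $\tau(x)\ge0$, determined by the relative positions of the nearby centres. The sum of $\tau$ over the $n_t$ centres in a ball $B_t$ of radius $t$ is $|B_t|-n_t/\rcp+O(t^2)$.
\item If $\tau(x)=0$, the sphere at $x$ touches twelve others, arranged as in the face-centred cubic or the hexagonal close packing.
\end{enumerate}
In the notation of \cite{Hales}, $\tau$ is a multiple of $8\,\mathrm{pt}-\sigma$.

\subsection{Dominant p-wave repulsion}

Let $a_1>a_0$, and let $\Phi$ be a lowest single-component state of $N\ge2$ atoms. Assign some of the atoms to component 1 and the others to component 2. Then $\Phi$ is an allowed state of the mixture, with the same energy.

Suppose that it were a lowest state for these particle numbers. It would solve the free Schr\"odinger equation on the open set of allowed configurations and be real analytic there. Start from a configuration where $\Phi\ne0$ and all distances exceed $a_1$. Move component 1 rigidly until the smallest unlike distance first equals $(a_0+a_1)/2$. This path stays in the allowed set, and $\Phi$ vanishes near its end point, which contradicts analyticity. Mixing therefore strictly lowers the energy.

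At high density the overlap is extensive. Fill the layers of a close packing alternately with components 1 and 2. Since $a_0<a_1$, the layers can be moved slightly closer together, so (\ref{eq:dense}) holds with some $\rho'>\rcp$. By (i), a ball of radius $r$ contains at most $(\rcp+\delta_r)|B_r|$ atoms of each component, where $\delta_r\to0$ as $r\to\infty$. Averaging over the centre of the ball gives
\eq{
N/L^3\le(\rcp+\delta_r)\,[1+(\Xi-1)q_r].
}
For a fixed $r$ with $\rcp+\delta_r<\rho'$, the fraction $q_r$ stays above a positive constant as $\mu\to\infty$.

\subsection{Dominant s-wave repulsion}

Let $a_1<a_0$. Suppose that for some $r$ there are ground states with $q_r\ge q>0$ along a sequence with $\mu\to\infty$ and arbitrarily large $L$. By (\ref{eq:dense}) we may choose it so that the limiting density is at least $\rcp$.

We pass to a translation-invariant random packing, as in \cite{BR}. Draw a configuration from $|\Psi|^2$, continue it periodically and translate it at random. Because of the hard cores the space of labelled configurations is compact, so a subsequence of these distributions converges. The limit is translation invariant, respects both hard cores, and has mean density at least $\rcp$. The closed ball $B_r$ contains two components with probability at least $q$, since this event is closed.

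All atoms together form a packing with diameter $a_1$. By the ergodic theorem its density exists almost surely, and by (i) it must equal $\rcp$. The packing is almost surely saturated. Otherwise the ergodic theorem would allow us, with positive probability, to add spheres at a positive density, in conflict with (i). By (ii) the mean deficit per volume is zero. Translation invariance then gives $\tau(x)=0$ for all centres, almost surely.

In both arrangements of (iii), every direction is within $45^\circ$ of a contact direction. Let $x$ and $x'$ be centres at distance $d\ge a_1$. One of the spheres touching $x$ then has a squared distance from $x'$ of at most $d^2+a_1^2-\sqrt2\,d\,a_1<d^2$. Only finitely many centres lie within $d$ of $x'$, so repeating this step leads to $x'$. Any two spheres are thus joined by a chain of contacts. Atoms in contact belong to the same component, because $a_1<a_0$. The packing therefore has only one component, which contradicts $q>0$.

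\medskip\noindent
\textbf{Result 2.} \emph{For hard spheres the critical ratio is $a_1/a_0=1$. If $a_1<a_0$, then}
\eq{\label{eq:asym}
\lim_{\mu\to\infty}\;\limsup_{L\to\infty}\;q_r=0\qquad\mbox{\emph{for every }}r .
}
\emph{If $a_1>a_0$, then $q_r$ stays bounded away from zero in this limit for sufficiently large $r$. Moreover, at every $\mu$, each ground state with $N\ge2$ then contains at least two components.}

\section{Structure of the trapped gas}
\label{sec:trap}

In a trap the local chemical potential falls to zero at the edge of the cloud, so one expects a separated centre surrounded by a mixture \cite{RF}. We derive this structure from $H$, for $v\ge0$, $R=(2/3-\eps)a_0$ and equal particle numbers $N_\xi=N_1$.

Set $a_0=1$. For mean frequency $\omega=(\omega_1\omega_2\omega_3)^{1/3}$ and oscillator length $\ell=(m\omega)^{-1/2}$, the trapping potential is $U(x/\ell^2)$ with $U(y)=\sum_i(\omega_i/\omega)^2y_i^2$. We let $\ell\to\infty$ at fixed $U$ and fixed $\bar N=N_1/\ell^6$. Let $E$ be the ground-state energy.

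\subsection{Low density}

The single-component pressure obeys $P(\nu)\le P_0(\nu)=\nu^{5/2}/(15\pi^2)$, the ideal gas value. To bound $p$ from below, keep two components and replace $v$ by a hard core of radius $a_0$. Rescale lengths so that $\nu=1$. The core radius becomes $a_0\sqrt\nu$.

The sets $x_i=x_j$ have codimension three and hence zero capacity. For fixed particle numbers in a fixed Dirichlet cube, the energy therefore tends to that of the ideal gas as the radius shrinks. Using (\ref{eq:cube}) and then enlarging the cube, we get $\liminf_{\nu\downarrow0}p/P_0\ge2$. So there is a constant $\mu_0>0$, independent of $v$ and $\Xi$, with
\eq{\label{eq:low}
p(\nu)>P(\nu)\qquad\mathrm{for}\quad0<\nu<\mu_0 .
}

\subsection{Energy bounds}

The function $G(\mu)=\int\dd^3y\;p(\mu-U(y))$ is convex. It is continuously differentiable because the level sets of $U$ have zero volume, and $G'$ increases strictly for $\mu>0$. We fix $\mu$ by $G'(\mu)=\Xi\bar N$. From $p\le\Xi P_0$ we get $G(\mu)\le\Xi\mu^4/192$. Hence $G'(\mu)\le G(2\mu)/\mu\le\Xi\mu^3/12$, that is,
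\eq{\label{eq:muN}
\mu\ge(12\bar N)^{1/3}.
}

For an upper bound on $E$, take $\mu'>\mu$ and fill space with Dirichlet cubes of side $s$, separated by unit corridors. Group them in rows of $\Xi$. In each group use a ground state of the cube at the local chemical potential $\mu'-U$, with the components permuted cyclically from cube to cube. All components then have the same particle number.

The number of atoms per volume in a cube is a subgradient of its convex finite-volume pressure. It therefore converges to $p'$ wherever $p'$ exists. As $\ell\to\infty$ and then $s\to\infty$, the total particle number divided by $\ell^6$ tends to $G'(\mu')>\Xi\bar N$, and the energy divided by $\ell^6$ tends to $\mu'G'(\mu')-G(\mu')$. Tracing out the surplus atoms cannot raise the energy, since all its terms are non-negative. Letting $\mu'\downarrow\mu$ gives
\eq{\label{eq:upper}
\limsup_{\ell\to\infty}\;\ell^{-6}(E-\mu N)\le-G(\mu).
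}

For a lower bound, cover space with cubes $C_k$ of side $s$ whose centres form a lattice of spacing $s-\sqrt s$. There is a partition $\sum_k\chi_k^2=1$ with $\chi_k$ supported in $C_k$, equal to one on the concentric cube of side $s-2\sqrt s$, and with $\sum_k|\nabla\chi_k|^2\le8/s$. Apply it to every atom of the ground state, and drop the interactions between atoms assigned to different cubes. This produces a density matrix in each cube, with expectation values $\av{\cdot}_k$, and (\ref{eq:ims}) gives
\eq{\label{eq:lower}
E-\mu N\ge\sum_k\av{H-\nu_kN}_k,\qquad
\nu_k=\mu+\frac8s-\min_{x\in C_k}U(x/\ell^2).
}
By (\ref{eq:cube}), each excess energy $W_k=\av{H-\nu_kN}_k+p(\nu_k)(s+1)^3$ is non-negative. The pressure terms form a Riemann sum for $G$. Combining (\ref{eq:upper}) and (\ref{eq:lower}) therefore yields
\eq{\label{eq:excess}
\lim_{s\to\infty}\;\limsup_{\ell\to\infty}\;\ell^{-6}\sum_kW_k=0 .
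}

\subsection{Core and rim}

Let the core $D_{\mathrm c}$ be the region where $\mu-U(x/\ell^2)\ge\mu_*$, and the rim $D_{\mathrm r}$ the region where $0<\mu-U(x/\ell^2)<\mu_0$.

A cube that meets the core has $\nu_k\ge\mu_*$. Embed it in a periodic box of side $s+1$. Then (\ref{eq:main}), (\ref{eq:overlap}) and $p(\nu_k)=P(\nu_k)$ give
\eq{
W_k\ge10^{-7}\eps^2\mu_*\,\ee^{-r}\av{\Omega_r(C_k)}_k-o(s^3),
}
uniformly in $k$. Localization does not affect the overlap at a point whose $r$-neighbourhood lies where $\chi_k=1$. The other points fill a fraction $O((\sqrt s+r)/s)$ of space. By (\ref{eq:excess}), $\av{\Omega_r(D_{\mathrm c})}=o(\ell^6)$.

Now take a part of the rim where $\mu-U$ lies in a compact subinterval of $(0,\mu_0)$. By (\ref{eq:low}), $p(\nu_k)-P(\nu_k)\ge\delta>0$ there for large $s$ and $\ell$. The two forms of (\ref{eq:cube}) show that $W_k$ is at least $\delta s^3$ times the probability that $C_k$ holds fewer than two components. By (\ref{eq:excess}) this probability vanishes on average. If $C_k$ holds two components, all its points contribute to $\Omega_{2s}$. Such parts exhaust the rim, and with (\ref{eq:muN}) we obtain the following.

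\medskip\noindent
\textbf{Result 3.} \emph{If $N_1^{1/6}a_0/\ell\ge a_0\sqrt{\mu_*}$, then $\mu>2\mu_*$, and the core fills the fraction $(1-\mu_*/\mu)^{3/2}$ of the ellipsoid $U<\mu$. The many-body ground states satisfy}
\eq{\fl
\lim_{\ell\to\infty}\frac{\av{\Omega_r(D_{\mathrm c})}}{|D_{\mathrm c}|}=0
\quad\mbox{\emph{for every }}r,\qquad
\lim_{r\to\infty}\;\liminf_{\ell\to\infty}\frac{\av{\Omega_r(D_{\mathrm r})}}{|D_{\mathrm r}|}=1 .
}

\section{Summary: Phase diagram of the hard-sphere Fermi mixture}
\label{sec:sum}

For hard spheres with any number of components, the zero-temperature phase diagram has three regimes.
\begin{description}
\item[$a_1/a_0<2/3$:] The gas is mixed at low density and completely separated for $\mu\ge\mu_*$. The difference $p-P$ is positive for small $\mu$ and identically zero for large $\mu$, so a transition occurs at finite $\mu$. In the separated phase (\ref{eq:eos}) holds exactly. A trapped cloud has a separated core and a mixed rim once $N_1^{1/6}a_0/\ell$ is large.
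\item[$2/3\le a_1/a_0<1$:] The overlap on every fixed length scale tends to zero as $\mu\to\infty$. This includes the ratios above 0.723, for which the mean-field criterion predicts overlapping components at all densities.
\item[$a_1/a_0>1$:] No ground state with two or more atoms consists of a single component, and the overlap remains extensive at high density.
\end{description}
The stabilization by p-wave repulsion proposed in \cite{RF} is thus present in the many-body problem, but it requires a stronger p-wave interaction than the mean-field functional suggests.

Several questions remain open. For fixed $\eps$ the order $\mu_*\sim a_0^{-2}$ is optimal by (\ref{eq:low}), but the numerical factor in (\ref{eq:mustar}) is far too large to locate the transition, which simulations without like interaction place at $a_0\kappa$ of order one \cite{Pilati}. Unless $a_1\ll a_0$, our separation results concern strongly compressed matter. For $2/3\le a_1/a_0<1$ we have proved (\ref{eq:asym}), but not complete separation at finite $\mu$, and the case $a_1=a_0$ is not decided. Finally, all results concern true ground states. They do not address the collapse of a metastable dilute gas or the repulsive branch of a Feshbach resonance.

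\end{document}
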